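\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\Wo}{W^{1,2}_{G,0}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dn}[1]{\frac{\partial #1}{\partial\n}}
\DeclareMathOperator{\dive}{div}

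\begin{document}

\title{Grushin eigenvalues under arbitrary shape perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We study the domain dependence of the Dirichlet eigenvalues of $\Delta_x+|x|^{2s}\Delta_y$ in $\R^h\times\R^k$, $s\ge1$, with no restriction on the perturbation near $\{x=0\}$ and no regularity assumption on the eigenfunctions. On Lipschitz sets the symmetric functions of the eigenvalues are of class $C^1$, and their differential is a boundary measure. They need not be twice differentiable, but they are real analytic on a class of perturbations whose defining exponent is sharp. The classical Hadamard formula holds on all $C^{1,1}$ sets if and only if $h\ge2$ or $s=1$. In the remaining case it has an additional term, carried by the characteristic points. We compute this term and show that it is nonzero on a spherical shell.

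\section{Introduction}

Let $h,k\ge1$ be integers, $N=h+k$, and write $z=(x,y)\in\R^h\times\R^k$. This paper concerns the Grushin Laplacian
\[
\Delta_G:=\Delta_x+|x|^{2s}\Delta_y,\qquad s\in[1,+\infty[,
\]
which goes back to Baouendi \cite{Ba} and Grushin \cite{Gr}. On a bounded open set $D$, the Dirichlet problem for $-\Delta_Gv=\lambda v$ has eigenvalues $0<\lambda_1[D]\le\lambda_2[D]\le\cdots$, and we ask how they vary with $D$.

The closest earlier work is that of Lamberti, Luzzini and Musolino \cite{LLM}, who take $s\in\mathbb N$. Following the method of Lamberti and Lanza de Cristoforis \cite{LL}, they prove that the elementary symmetric functions of the eigenvalues on $\phi(\Omega)$ are real analytic in the bi-Lipschitz map $\phi$. They also prove a Hadamard formula. For a simple eigenvalue with normalized eigenfunction $v$, it gives the derivative along a vector field $V$ as
\begin{equation}\label{classical}
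-\int_{\partial D}\Big(\dn v\Big)^2|\n_G|^2\,V\cdot\n\,d\sigma,\qquad \n_G:=(\n_x,|x|^s\n_y),
\end{equation}
where $\n$ is the outer unit normal. Two hypotheses are made. First, near $\{x=0\}$ the map must have the form $(\phi_x(x),\phi_y(y))$ with $\phi_x(0)=0$. This excludes even translations in $x$. Second, \eqref{classical} is obtained on $C^1$ sets provided that $v\in W^{1,2}_0\cap W^{2,2}$. This is delicate at the characteristic points, where $\n_G=0$; for the Heisenberg group see Jerison \cite{Je} and Abedin and Tralli \cite{AT}.

Later work on the Grushin spectrum includes the optimization among product domains by Luzzini, Provenzano and Stubbe \cite{LPS} and the Pleijel theorem of Frank and Helffer \cite{FH}. Abatangelo, Ferrero and Luzzini \cite{AFL} describe solutions near interior degenerate points, and Wei and Zhou \cite{WZ} prove Pohozaev identities for solutions of class $C^1$. We know of no work that removes either hypothesis of \cite{LLM}. Our aim is to determine what remains true when both are dropped.

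Differentiability survives in full. In Theorem \ref{thm:C1} we prove that, around any Lipschitz set, the symmetric functions are of class $C^1$ with respect to \emph{all} Lipschitz perturbations, and that the differential is a measure on the boundary. Theorem \ref{thm:split} gives the first order splitting of multiple eigenvalues. The difficulty is that a general perturbation does not preserve the energy space, so that the problem cannot be pulled back to a fixed space.

Formula \eqref{classical} survives exactly in part of the range of parameters. By Theorem \ref{thm:had}, it holds on every $C^1$ set if $h\ge2$. If $h=1$ and $D$ is of class $C^{1,1}$ (class $C^1$ suffices in the plane), the correct formula is
\begin{equation}\label{corrected}
-\int_{\partial D}\Big(\dn v\Big)^2|\n_G|^2\,V\cdot\n\,d\sigma
-c_s\int_\Sigma \ell^2\,V\cdot\n\,d\cH^{k-1},\qquad
c_s:=\frac{2\pi\kappa^{1+2\kappa}}{\sin\pi\kappa},\quad \kappa:=\frac1{2s+2}.
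\end{equation}
Here $\Sigma$ is the set of characteristic points, and $\ell(p)$ is the coefficient of $t^\kappa$ in the expansion of $v(p-t\n(p))$, in the mean sense of Lemma \ref{lem:blow}. On $C^{1,1}$ sets the new term vanishes if $s=1$. For every $s>1$ it is nonzero on the shell $\{1<|z|<2\}$, where \eqref{classical} and the usual Rellich-Pohozaev identity are therefore false. The reason is that, under the Grushin dilations, a round hole shrinks to a slit, whose edge carries a share of the derivative.

Analyticity does not survive. In Theorem \ref{thm:an} we extend it to all maps such that $|\phi_x|$ is comparable to $|x|$ and $|D_x\phi_y|\le C|x|^s$. We then show that it fails, for all $h,k,s$, if the exponent $s$ is replaced by any smaller one. For $h=1$ and $s>1$, the first eigenvalue is not even twice differentiable at the shell (Theorem \ref{thm:notC2}).

Our basic estimate adapts the one-sided translation method of Savar\'e \cite{Sa}. For $h=1$ we use the change of variables of Caffarelli and Silvestre \cite{CS}. The new term in \eqref{corrected} has the form of the boundary term in the fractional Pohozaev identity of Ros-Oton and Serra \cite{RS} and in the fractional Hadamard formula of Djitte, Fall and Weth \cite{DFW}. Two questions are left open. On sets that are only Lipschitz (or only $C^1$, if $h=1$ and $k\ge2$) we locate the singular part of the differential but do not compute it. We also do not determine the best modulus of continuity of the differential.

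Section \ref{sec:not} fixes the notation, and Section \ref{sec:eig} contains the estimate for the eigenfunctions. Differentiability is proved in Section \ref{sec:diff} and the Hadamard formula in Section \ref{sec:had}. Section \ref{sec:an} deals with analyticity, and Section \ref{sec:app} with critical shapes and the Rellich-Pohozaev identity.

\section{Notation and preliminaries}\label{sec:not}

We set $\theta:=1/(s+1)=2\kappa$ and $\nabla_Gu:=(\nabla_xu,|x|^s\nabla_yu)$. The $L^2$ norm is denoted by $\|\cdot\|$, and orthonormality always refers to $L^2$. The space $W^{1,2}_G(\R^N)$ consists of the $u\in L^2$ with $\nabla_Gu\in L^2$, and $\Wo(D)$ is the closure of $C_c^\infty(D)$ in it. In particular, functions are extended by zero.

For bounded $D$, the Poincar\'e and Sobolev inequalities hold in $\Wo(D)$ and the embedding in $L^2(D)$ is compact (see Kogoj and Lanconelli \cite{KL}). Eigenfunctions are thus bounded, by Moser's iteration. By the H\"older estimate and the Harnack inequality of Franchi and Lanconelli \cite{FL1,FL2} they are continuous in $D$, and on a connected set $\lambda_1$ is simple with a positive eigenfunction.

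For $\eps\in[0,1]$ we put
\[
\omega_\eps(x):=(|x|^2+\eps^2)^{1/2},\qquad A_\eps:=\mathrm{diag}(I_h,\omega_\eps^{2s}I_k),\qquad Q_\eps[u,v]:=\int A_\eps\nabla u\cdot\nabla v\,dz,
\]
and $Q_\eps[u]:=Q_\eps[u,u]$. The form domain is $\Wo(D)$ if $\eps=0$ and $H^1_0(D)$ if $\eps>0$. The eigenvalues are denoted by $\lambda_j^\eps[D]$. For a Lipschitz field $V=(V_x,V_y)$ we set
\[
\cT_\eps[u,v;V]:=\int\Big((A_\eps\nabla u\cdot\nabla v)\dive V-(DV A_\eps+A_\eps DV^t)\nabla u\cdot\nabla v+(V_x\cdot\nabla\omega_\eps^{2s})\nabla_yu\cdot\nabla_yv\Big)dz,
\]
and, if $u,v$ are eigenfunctions with eigenvalue $\lambda$,
\[
\cE_\eps[u,v;V]:=\cT_\eps[u,v;V]-\lambda\int uv\dive V\,dz .
\]
For $\eps>0$, the pull-back of $Q_\eps$ by $\id+tV$ is analytic in $t$, with derivative $\cT_\eps$ at $t=0$. By Rellich's theorem \cite[Chapter VII]{Ka}, the eigenvalues on $(\id+tV)(D)$ form analytic branches. Their derivatives at $0$ are the numbers $\cE_\eps[u_j,u_j;V]$, for suitable orthonormal eigenfunctions $u_j$.

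We use the Rellich identity in the following classical form. See Ne\v cas \cite[Chapter 5]{Ne} and McLean \cite[Theorem 4.24]{Mc} for the first assertion, and \cite{GPS} for the density argument that extends the identity from smooth functions.

\begin{proposition}\label{prop:rellich}
Let $D$ be a bounded Lipschitz open set and $\eps>0$. Let $u,v\in H^1_0(D)$ be such that $f_u:=-\dive(A_\eps\nabla u)$ and $f_v:=-\dive(A_\eps\nabla v)$ are in $L^2(D)$. Then the conormal derivatives $g_u,g_v$ are in $L^2(\partial D)$, and for every Lipschitz field $V$
\[
-\int_{\partial D}\frac{g_ug_v}{A_\eps\n\cdot\n}\,V\cdot\n\,d\sigma=\cT_\eps[u,v;V]+\int_D(f_u\,V\cdot\nabla v+f_v\,V\cdot\nabla u)\,dz .
\]
The same holds for $\eps=0$ if $u$ and $v$ vanish near $\{x=0\}$.
\end{proposition}

A family of open subsets of a fixed ball is \emph{uniformly Lipschitz} if there are $r_0,c_0\in\,]0,1[$ with the following property. For each set $D$ of the family and each $p\in\R^N$ there is a unit vector $\mathbf e$ such that
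\begin{equation}\label{cone}
z+t\mathbf e+w\in D\qquad\text{if } z\in\overline D\cap B(p,r_0),\ 0<t<r_0,\ |w|\le c_0t .
\end{equation}
If $D$ is a bounded Lipschitz set, the sets $\phi(D)$ with $\phi$ close to $\id$ in $\Lip(D)^N$ form such a family. To see this, extend $\phi-\id$ to $\R^N$ with small Lipschitz norm and apply the inverse map to \eqref{cone}.

We fix a finite smooth partition of unity $\{\zeta_i\}$ on the fixed ball. Each $\zeta_i$ is supported in a ball of radius $r_0/2$ and is independent of $x$ near $\{x=0\}$. We denote by $\mathbf e_i$ the corresponding vectors in \eqref{cone}.

Finally, $\cV$ is the space of Lipschitz fields on the fixed ball with $|D_xV_y|\le C|x|^s$. It contains the smooth fields that are independent of $x$ near $\{x=0\}$, so it is uniformly dense in the continuous fields. For $V\in\cV$, the integrand of $\cT_\eps[u,u;V]$ is bounded by
\begin{equation}\label{Tbound}
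C_V\big(A_\eps\nabla u\cdot\nabla u+\omega_\eps^{2s-1}|\nabla_yu|^2\big).
\end{equation}
The second term is not controlled by the energy. We deal with it next.

\section{The eigenvalue problem on Lipschitz sets}\label{sec:eig}

In this section $D$ belongs to a uniformly Lipschitz family, and the constants do not depend on $D$ or on $\eps\in[0,1]$. Let $\hat u(x,\eta)$ be the unitary Fourier transform in $y$, and let
\[
q[u](\eta):=\int_{\R^h}\big(|\nabla_x\hat u|^2+|\eta|^2\omega_\eps^{2s}|\hat u|^2\big)dx,\qquad\text{so that}\quad Q_\eps[u]=\int q[u]\,d\eta .
\]
The operator $-\Delta_x+|x|^{2s}$ has a positive lowest eigenvalue. By scaling,
\begin{equation}\label{unc}
|\eta|^2\int(\omega_\eps+|\eta|^{-\theta})^{2s}|\hat u|^2dx\le Cq[u](\eta),\qquad\text{hence}\quad \int|\hat u|^2dx\le C|\eta|^{-2\theta}q[u](\eta).
\end{equation}
Fix an even smooth probability density $\Phi$ supported in $\{|y|<c_0\}$. Let $P_t$ be the convolution in $y$ with $t^{-k}\Phi(\cdot/t)$, and let $\hat\Phi(t\eta)$ be its Fourier multiplier.

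\begin{lemma}\label{lem:transl}
Let $v\in W^{1,2}_G(\R^N)$ vanish a.e.\ outside $D\cap\operatorname{supp}\zeta_i$, and let $T_tv:=(P_tv)(\cdot-t\mathbf e_i)$, $0<t<r_0$. Then $T_tv\in H^1_0(D)$ and
\begin{equation}\label{shift}
|Q_\eps[T_tv]-Q_\eps[P_tv]|\le Ct\int\min\{|\eta|,1/t\}^\theta q[v]\,d\eta .
\end{equation}
Moreover, every function in $W^{1,2}_G(\R^N)$ that vanishes a.e.\ outside $D$ belongs to $\Wo(D)$.
\end{lemma}

\begin{proof}
The function $T_tv$ is in $H^1(\R^N)$, and it has compact support in $D$ by \eqref{cone}. The difference in \eqref{shift} equals $\int(\omega_\eps^{2s}(x+t\mathbf e_{i,x})-\omega_\eps^{2s}(x))|\nabla_yP_tv|^2dz$. The difference of the weights is at most
\[
Ct(\omega_\eps+t)^{2s-1}\le Ct|\eta|^\theta(1+t|\eta|^\theta)^{2s-1}(\omega_\eps+|\eta|^{-\theta})^{2s}.
\]
Since $t|\eta|^\theta\le(t|\eta|)^\theta$ and $\hat\Phi$ decays rapidly, \eqref{shift} follows from \eqref{unc}. In particular $T_tv$ is bounded in $\Wo(D)$ and tends to $v$ in $L^2$, so $v\in\Wo(D)$. The last assertion follows by means of the partition of unity.
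\end{proof}

\begin{theorem}\label{thm:reg}
Let $u$ be a normalized eigenfunction of $Q_\eps$ on $D$ with eigenvalue $\lambda\le\lambda_*$. Then, with $C$ depending on $\lambda_*$,
\begin{equation}\label{tail}
\int_{|\eta|>R}q[u]\,d\eta\le \frac CR\qquad\forall R>0 .
\end{equation}
Consequently,
\begin{equation}\label{reg}
\int\omega_\eps^{2s-3/2}|\nabla_yu|^2dz\le C,\qquad\|u\|_{H^{1/2}(\R^N)}\le C,\qquad\|\nabla_x(u-P_tu)\|^2\le Ct .
\end{equation}
\end{theorem}

\begin{proof}
It suffices to prove \eqref{tail} for $v:=\zeta_iu$. We write $q:=q[v]$. In $D$ we have $-\dive(A_\eps\nabla v)=\lambda v+f$, where $f:=-2A_\eps\nabla\zeta_i\cdot\nabla u-u\dive(A_\eps\nabla\zeta_i)$. Since $\nabla_x\zeta_i=0$ near $\{x=0\}$, we have $\|\omega_\eps^{-s}f\|\le C$. We test the equation with $T_tv-v$ and use $Q_\eps[T_tv-v]\ge0$. This gives
\begin{equation}\label{sav}
Q_\eps[v]-Q_\eps[P_tv]\le Q_\eps[T_tv]-Q_\eps[P_tv]+2\int(\lambda v+f)(v-T_tv)\,dz .
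\end{equation}
The left hand side equals $\int(1-\hat\Phi(t\eta)^2)q\,d\eta\ge c\int\min\{1,t^2|\eta|^2\}q\,d\eta$. Separating the displacements in $x$ and in $y$, we get
\[
\|\omega_\eps^s(v-T_tv)\|\le Ct\big(\|\nabla_xv\|+\|\omega_\eps^s\nabla_yv\|\big),
\]
so the term with $f$ is at most $Ct$. By Plancherel's theorem and the evenness of $\Phi$,
\[
\int v(v-T_tv)\,dz\le Ct^2\|\nabla_xv\|^2+C\int\min\{1,t^2|\eta|^2\}\int|\hat v|^2dx\,d\eta .
\]
By \eqref{unc}, the part of the last integral where $|\eta|$ exceeds a large constant is absorbed by the left hand side of \eqref{sav}. The remaining part is $O(t^2)$.

Set $E(R):=\int_{|\eta|>R}q\,d\eta$, which is bounded, and take $t=1/R$. From \eqref{shift} we obtain, for $R\ge1$,
\[
R\,E(R)\le C+C\int\min\{|\eta|,R\}^\theta q\,d\eta\le C+C\int_1^R\rho^{\theta-2}\,\rho E(\rho)\,d\rho .
\]
As $\theta<1$, the function $\rho^{\theta-2}$ is integrable at infinity, and Gr\"onwall's lemma gives \eqref{tail}.

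By \eqref{tail}, $\int|\eta|^\alpha q[u]\,d\eta\le C_\alpha$ for $0\le\alpha<1$. By \eqref{unc}, the first bound in \eqref{reg} follows with $\alpha=3\theta/2$ and the second with $\alpha=1-2\theta$. The third follows from $\int\min\{1,t^2|\eta|^2\}q[u]\,d\eta\le Ct$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $\phi_n\to\id$ in $\Lip(D)^N$, $D_n:=\phi_n(D)$, and $0\le\eps_n\to0$. Then $\lambda_j^{\eps_n}[D_n]\to\lambda_j[D]$ for all $j$. Along a subsequence, corresponding orthonormal eigenfunctions $u_{j,n}$ converge in $L^2$ to orthonormal eigenfunctions $v_j$ of $Q_0$ on $D$, and
\[
\cT_{\eps_n}[u_{i,n},u_{j,n};V]\to\cT_0[v_i,v_j;V]\qquad\forall V\in\cV .
\]
\end{lemma}

\begin{proof}
Every compact subset of $D$ is eventually contained in $D_n$, so $\limsup\lambda_j^{\eps_n}[D_n]\le\lambda_j[D]$ by the min-max principle. Since $Q_0\le Q_{\eps_n}$, along a subsequence $u_{j,n}\to v_j$ in $L^2$ and weakly in $W^{1,2}_G(\R^N)$. The $v_j$ vanish a.e.\ outside $D$, so they are in $\Wo(D)$ by Lemma \ref{lem:transl}. They are orthonormal eigenfunctions with eigenvalues at most $\lambda_j[D]$, hence equal to $\lambda_j[D]$.

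The energies converge, so $A_{\eps_n}^{1/2}\nabla u_{j,n}\to A_0^{1/2}\nabla v_j$ strongly in $L^2$. By \eqref{reg}, the integral of the second term in \eqref{Tbound} over $\{|x|<\delta\}$ is at most $C(\delta+\eps_n)^{1/2}$. The last assertion follows.
\end{proof}

\section{Differentiability under arbitrary perturbations}\label{sec:diff}

We first construct the measure that represents the differential.

\begin{proposition}\label{prop:mu}
Let $D$ be a bounded Lipschitz open set and let $u,v$ be eigenfunctions of $Q_0$ with the same eigenvalue $\lambda$.
\begin{itemize}
\item[(i)] There is a unique finite $\R^N$-valued measure $\bmu[u,v]$ on $\partial D$ such that
\[
\cE_0[u,v;V]=-\int_{\partial D}V\cdot d\bmu[u,v]\qquad\forall V\in\cV .
\]
We write $\bmu[v]:=\bmu[v,v]$.
\item[(ii)] There is $g\in L^2(\partial D)$ such that $Q_0[v,\varphi]-\lambda\int v\varphi\,dz=\int_{\partial D}g\varphi\,d\sigma$ for all $\varphi\in H^1(\R^N)$.
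\item[(iii)] If $D$ is of class $C^1$, then $\bmu[v]=\n\,\mu[v]$ with $\mu[v]\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\eps>0$, let $\bmu_\eps[u,v]$ be the boundary measure $g_ug_v(A_\eps\n\cdot\n)^{-1}\n\,d\sigma$ of Proposition \ref{prop:rellich}. If $u,v$ are eigenfunctions of $Q_\eps$ with eigenvalues $\lambda',\lambda''$, then
\begin{equation}\label{pol}
-\int V\cdot d\bmu_\eps[u,v]=\cT_\eps[u,v;V]-\lambda'\int uv\dive V\,dz+(\lambda''-\lambda')\int v\,V\cdot\nabla u\,dz .
\end{equation}
The field $W:=-\sum\zeta_i\mathbf e_i$ is in $\cV$, and $W\cdot\n\ge c_0$ a.e.\ by \eqref{cone}. Take $u=v$ normalized and $V=W$. By \eqref{Tbound} and \eqref{reg},
\begin{equation}\label{mass}
\int_{\partial D}\frac{g_u^2}{A_\eps\n\cdot\n}\,d\sigma\le C,
\end{equation}
uniformly in $\eps$, for bounded eigenvalues, and in uniformly Lipschitz families.

Now consider Lemma \ref{lem:stab} with $\eps_n>0$, and suppose that $\lambda_i[D]=\lambda_j[D]$. The last integral in \eqref{pol} stays bounded, by the $H^{1/2}$ estimate in \eqref{reg}. Hence the right hand side of \eqref{pol} tends to $\cE_0[v_i,v_j;V]$ for $V\in\cV$. By \eqref{mass} and the density of $\cV$,
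\begin{equation}\label{weak}
\bmu_{\eps_n}[u_{i,n},u_{j,n}]\ \overset{*}{\rightharpoonup}\ \bmu[v_i,v_j],
\end{equation}
where the limit is supported in $\partial D$ and satisfies (i). The general case of (i) follows by bilinearity.

Finally take $D_n=D$, and write $v$ as the limit of linear combinations $v^n$ of the $u_{j,n}$. Their conormal derivatives are bounded in $L^2(\partial D)$ by \eqref{mass}, which gives (ii). Each $\bmu_{\eps_n}[v^n,v^n]$ is $\n$ times a nonnegative measure, which gives (iii) when $\n$ is continuous.
\end{proof}

Let $\Omega$ be a bounded open set. Let $\cA_\Omega$ be the set of \emph{all} bi-Lipschitz maps $\phi:\Omega\to\R^N$ such that $\phi(\Omega)$ is a Lipschitz set. It is open in $\Lip(\Omega)^N$. We write $\lambda_j[\phi]:=\lambda_j[\phi(\Omega)]$. For a finite set $F\subset\mathbb N$, let $\cA^F_\Omega$ consist of the $\phi\in\cA_\Omega$ such that $\lambda_i[\phi]\ne\lambda_j[\phi]$ whenever $i\in F$ and $j\notin F$. We set $\Lambda_{F,0}:=1$ and
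\[
\Lambda_{F,\tau}[\phi]:=\sum_{\substack{j_1<\dots<j_\tau\\ j_1,\dots,j_\tau\in F}}\lambda_{j_1}[\phi]\cdots\lambda_{j_\tau}[\phi],\qquad 1\le\tau\le|F| .
\]

\begin{theorem}\label{thm:C1}
The set $\cA_\Omega^F$ is open in $\Lip(\Omega)^N$, and $\Lambda_{F,\tau}$ is of class $C^1$ on it. If $v_j$, $j\in F$, are orthonormal eigenfunctions on $\phi(\Omega)$ corresponding to $\lambda_j[\phi]$, then
\begin{equation}\label{dLambda}
d\Lambda_{F,\tau}[\phi][\psi]=-\sum_{j\in F}\Lambda_{F\setminus\{j\},\tau-1}[\phi]\int_{\partial\phi(\Omega)}(\psi\circ\phi^{-1})\cdot d\bmu[v_j]\qquad\forall\psi\in\Lip(\Omega)^N .
\end{equation}
Moreover, for each $j$, every point of $\cA_\Omega$ has a neighborhood in which
\begin{equation}\label{supLip}
|\lambda_j[\phi_1]-\lambda_j[\phi_2]|\le C\sup|\phi_1-\phi_2| .
\end{equation}
\end{theorem}

\begin{proof}
Composing with $\phi^{-1}$, we may work near the identity of the Lipschitz set $D=\phi(\Omega)$. For $\eps>0$, the eigenvalue $\lambda_j^\eps$ is piecewise analytic along segments. By \eqref{pol} and \eqref{mass}, its derivative in the direction $\psi$ is at most $C\sup|\psi|$ in modulus. Letting $\eps\to0$ we get \eqref{supLip}.

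By Lemma \ref{lem:stab}, the eigenvalues with index in $F$ remain separated from the others for $\phi$ near $\id$ and $\eps$ small. Let $L^\eps_\phi[\psi]$ be the right hand side of \eqref{dLambda}, formed with $\lambda_j^\eps$ and $\bmu_\eps$. It does not depend on the choice of the eigenfunctions, because equal eigenvalues have equal coefficients. For $\eps>0$ it is the directional derivative of the corresponding function $\Lambda^\eps_{F,\tau}$, by Rellich's theorem.

Let $\phi_n\to\id$ and $0<\eps_n\to0$. The convergence \eqref{weak} is uniform on compact sets of continuous test fields. The unit ball of Lipschitz fields is such a set, and $\psi\circ\phi_n^{-1}-\psi\to0$ uniformly on it. Hence $L^{\eps_n}_{\phi_n}\to L^0_{\id}$ in the norm of the dual of $\Lip(D)^N$.

Thus, given $\delta>0$, we have $\|L^\eps_\phi-L^0_{\id}\|\le\delta$ for small $\eps>0$ and all $\phi$ in a small ball around $\id$. We integrate along the segment joining two points $\phi_1,\phi_2$ of this ball and let $\eps\to0$:
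\[
\big|\Lambda_{F,\tau}[\phi_2]-\Lambda_{F,\tau}[\phi_1]-L^0_{\id}[\phi_2-\phi_1]\big|\le\delta\|\phi_2-\phi_1\|_{\Lip}.
\]
So $\Lambda_{F,\tau}$ is strictly differentiable at every point of $\cA^F_\Omega$, and therefore of class $C^1$.
\end{proof}

If the eigenvalues with index in $F$ all equal $\lambda$, the coefficients in \eqref{dLambda} equal $\binom{|F|-1}{\tau-1}\lambda^{\tau-1}$, as in \cite{LLM}. In this case we can also describe the individual eigenvalues.

\begin{theorem}\label{thm:split}
Let $\phi\in\cA_\Omega$ and let $\lambda=\lambda_{j+1}[\phi]=\dots=\lambda_{j+m}[\phi]$ have multiplicity $m$. Let $v_1,\dots,v_m$ be an orthonormal basis of its eigenspace. For $\psi\in\Lip(\Omega)^N$, let $\vartheta_1\le\dots\le\vartheta_m$ be the eigenvalues of the matrix $\big(-\int(\psi\circ\phi^{-1})\cdot d\bmu[v_i,v_l]\big)_{i,l}$. Then
\[
\lambda_{j+i}[\phi+t\psi]=\lambda+t\vartheta_i+o(t)\qquad\text{as }t\to0^+,\quad i=1,\dots,m .
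\]
\end{theorem}

\begin{proof}
We may assume that $\phi=\id$ on $D$ and, by \eqref{supLip} and density, that $\psi=V\in\cV$. By \eqref{reg}, the derivative of $\eps\mapsto\lambda_i^\eps[D]$ is $2s\eps\int\omega_\eps^{2s-2}|\nabla_yu|^2dz\le C\eps^{1/2}$. Hence $\lambda_i^\eps[D]=\lambda_i[D]+O(\eps^{3/2})$.

Take $\eps=t$, let $u_1,\dots,u_{j+m}$ be the first orthonormal eigenfunctions of $Q_t$ on $D$, and put $\tilde u_i:=u_i\circ(\id+tV)^{-1}$. The matrix $A_t^{1/2}DV^tA_t^{-1/2}$ is uniformly bounded, and $\omega_t\ge t$. Taylor's formula then gives
\[
Q_t[\tilde u_i,\tilde u_l]=Q_t[u_i,u_l]+t\,\cT_t[u_i,u_l;V]+O(t^{3/2}).
\]
Indeed, the worst remainder is $t^2\int\omega_t^{2s-2}|\nabla_yu_i||\nabla_yu_l|\,dz$, which is $O(t^{3/2})$ by \eqref{reg}. Also, $\int\tilde u_i\tilde u_l\,dz=\delta_{il}+t\int u_iu_l\dive V\,dz+O(t^2)$.

By Lemma \ref{lem:stab} and first order perturbation theory for matrices, the $(j+i)$-th min-max value of $Q_t$ on the span of the $\tilde u_l$ is $\lambda+t\vartheta_i+o(t)$. Since $Q_0\le Q_t$, we get $\lambda_{j+i}[\id+tV]\le\lambda+t\vartheta_i+o(t)$. By Theorem \ref{thm:C1} with $\tau=1$, the sum of these $m$ inequalities is an equality up to $o(t)$. Hence so is each of them.
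\end{proof}

\section{The Hadamard formula}\label{sec:had}

We now compute $\bmu[v]$ for an eigenfunction $v$ on a bounded Lipschitz set $D$. Let $S:=\partial D\cap\{x=0\}$. If $h\ge2$, then $\sigma(S)=0$. If $h=1$, then $\n=\pm e_x$ at $\sigma$-almost every point of $S$. So $\n_G\ne0$ a.e., and with $g$ as in Proposition \ref{prop:mu} we may define
\[
\dn v:=\frac g{|\n_G|^2}\qquad\text{a.e.\ on }\partial D .
\]
Away from $S$ this is the usual normal derivative.

\begin{lemma}\label{lem:nu}
We have $\bmu[v]=(\partial v/\partial\n)^2|\n_G|^2\,\n\,d\sigma+\bnu$, where $\bnu$ is a finite measure on $S$ whose $x$-components vanish.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:rellich} to $v$ times a cut-off function that vanishes near $\{x=0\}$. This shows that the formula holds on $\partial D\setminus S$ with $\bnu=0$. In particular $g^2/|\n_G|^2$ is integrable on $\partial D$. It remains to compute the $x$-components $\mu_i$, $i\le h$, of $\bmu[v]$ on $S$.

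Let $\chi\in C_c^\infty(\{|x|<1\})$ be even and equal to $1$ near $0$, and let $\chi_r:=\chi(\cdot/r)$. Let $Z_r:=\{|x|<r\}\times\R^k$ and $\zeta\in C_c^\infty(\R^k)$. We insert $V=\chi_r(x)\zeta(y)e_{x_i}$ in Proposition \ref{prop:mu}(i) and let $r\to0$. By \eqref{reg}, the terms containing $\nabla_yv$ tend to zero. So does $\int\zeta v^2\partial_i\chi_r\,dz=-2\int\zeta\chi_rv\,\partial_iv\,dz$. Thus
\begin{equation}\label{flux}
\int_S\zeta\,d\mu_i=\lim_{r\to0}\int\zeta\big(2\,\partial_iv\,\nabla_xv\cdot\nabla\chi_r-|\nabla_xv|^2\partial_i\chi_r\big)dz .
\end{equation}

If $h\ge2$, set $b:=0$. If $h=1$, set $b:=\frac12|x|g_0(y)$, where $g_0(y):=g(0,y)$ if $(0,y)\in S$ and $g_0(y):=0$ otherwise. Let $p_r(\cdot,y)$ be the harmonic function in $\{|x|<r\}$ with the boundary values of $(v+b)(\cdot,y)$. We claim that
\begin{equation}\label{harm}
\|\nabla_x(v+b-p_r)\|^2_{L^2(Z_r)}=o(r).
\end{equation}
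Let $\varphi\in C_c^\infty(Z_r)$ with $\|\nabla_x\varphi\|=1$. Let $K\ge1$ and $t:=r/K$. Then $\|P_t\varphi\|\le Cr$ and $\|\nabla P_t\varphi\|\le CK$, so $\|P_t\varphi\|^2_{L^2(\partial D)}\le CKr$ by the multiplicative trace inequality. We test Proposition \ref{prop:mu}(ii) with $P_t\varphi$. The function $b$ cancels the contribution of $S$, and we get
\[
\Big|\int\nabla_xP_t(v+b)\cdot\nabla_x\varphi\,dz\Big|\le C\Big(\sqrt{Kr}\,\|g\|_{L^2(\partial D\cap\{0<|x|<r\})}+r+Kr^s\Big).
\]
For fixed $K$ this is $o(\sqrt r)$. Moreover $\|\nabla_x(1-P_t)(v+b)\|^2_{L^2(Z_r)}\le Cr/K+o(r)$ by \eqref{reg}. Taking the supremum over $\varphi$ and then $K$ large proves \eqref{harm}.

Set $M(r):=r^{-1}\|\nabla_xv\|^2_{L^2(Z_r)}$. Suppose that $h\ge2$. Since $|\nabla_xp_r|^2$ is subharmonic in $x$ and $p_r$ minimizes the Dirichlet integral, \eqref{harm} gives $M(r/4)\le2\cdot4^{1-h}M(r)+o(1)$. Hence $M(4^{-j})\to0$, and $\mu_i=0$ on $S$ by \eqref{flux}.

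Suppose now that $h=1$. Proposition \ref{prop:mu}(i) with $V=\max\{-1,\min\{x/r,1\}\}e_x$, together with \eqref{reg}, shows that $M$ is bounded. Hence $c_r(y):=\partial_xp_r$ is bounded in $L^2(\R^k)$. By \eqref{harm}, on $Z_r$ we have $\partial_xv=c_r-\frac12\operatorname{sgn}(x)g_0$ up to an error $o(\sqrt r)$ in $L^2$. So \eqref{flux} equals $\lim2\int\zeta c_rg_0\,dy$.

For a.e.\ $(0,y)\in S$, the function $v(\cdot,y)$ vanishes near $0$ on the side to which $\n=\pm e_x$ points. Therefore $c_r\to\frac12\n_xg_0$ on $S$ in measure, and thus weakly in $L^2$. We conclude that $\mu_1=g^2\n_x\,d\sigma$ on $S$, as required.
\end{proof}

From now on $D$ is of class $C^1$, and $\Sigma:=\{p\in S:\n_x(p)=0\}$ is its characteristic set. Near $\Sigma$, the set $S$ is a $C^1$ hypersurface of $\{0\}\times\R^k$. Hence $\cH^{k-1}(\Sigma)<\infty$. We use the variables $(\xi,y)$, where $\xi:=\theta|x|^sx$, in which the Grushin dilations are Euclidean.

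Let $h=1$ and $a:=1-2\kappa$. Then, as in \cite{CS},
\[
\Delta_G=|x|^{2s}L,\qquad L:=\partial_\xi^2+\frac a\xi\partial_\xi+\Delta_y,\qquad Q_0[u]=(s+1)^a\int|\xi|^a|\nabla_{\xi,y}u|^2d\xi\,dy .
\]
The model solution is
\[
U(\xi,d):=\Big(\frac{R+d}2\Big)^\kappa,\qquad R:=(\xi^2+d^2)^{1/2},\quad d\in\R .
\]
It vanishes on the slit $\{\xi=0,\ d\le0\}$, has locally finite energy, and satisfies $\partial_dU=\kappa U/R$ and $U\ge c|x|R^{-\kappa}$. For $d=y_k$ we have $LU=0$ off the slit. As a distribution, $\Delta_GU$ is a positive multiple of $|y_k|^{-\kappa}dy$ on the slit. If instead $d=|y-y_0|-\rho_0$, a direct computation gives, off the slit,
\begin{equation}\label{LU}
L(UR^\delta)=UR^{\delta-2}\Big(\delta(\delta+1)+\frac{(k-1)(\kappa R+\delta d)}{\rho_0+d}\Big),\qquad\delta\ge0 .
\end{equation}
We shall assume that
\begin{equation}\label{ball}
\text{for each $p\in\Sigma$ there is a closed ball $B\subset\R^k$ with $(\{0\}\times B)\cap\overline D=\{p\}$.}
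\end{equation}
This is automatic if $k=1$, if $D$ is of class $C^{1,1}$, or if $D$ is convex.

\begin{lemma}\label{lem:blow}
Let $h=1$, assume \eqref{ball}, and let $p\in\Sigma$. Choose the coordinates $y=(y',y_k)$ so that $p=0$ and $\n(p)=-e_{y_k}$. Then there is $\ell(p)\in\R$ such that, as $t\to0^+$,
\[
v_t(\xi,y):=t^{-\kappa}v(t\xi,ty)\to\ell(p)\,U(\xi,y_k)\qquad\text{in }H^1_{\rm loc}(|\xi|^ad\xi\,dy).
\]
In particular, $t^{-\kappa}v(0,ty)\to\ell(p)(y_k)_+^\kappa$ in $L^2_{\rm loc}(\R^k)$.
\end{lemma}

\begin{proof}
\emph{Step 1: an upper bound.} Let $d$ be the signed distance from the ball in \eqref{ball}, and let $C_0:=\lambda\sup|v|$. By \eqref{LU}, $L(U(2-R^{1/2}))\le0$ off the slit in $\{R\le R_0\}$, for a small $R_0$. Moreover $U\ge c|x|$ in this region, and $U\ge c$ on $\overline D\cap\{R=R_0\}$. So, for $M$ large, $\bar u:=MU(2-R^{1/2})-C_0x^2$ is nonnegative, satisfies $-\Delta_G\bar u\ge C_0$ in $D\cap\{R<R_0\}$, and dominates $|v|$ on $\{R=R_0\}$. The weak maximum principle gives
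\begin{equation}\label{upper}
|v|\le CU(\xi,d)\qquad\text{in }\{R<R_0\}.
\end{equation}
In particular $|v_t|\le Cr^\kappa$, where $r:=|(\xi,y)|$. By Caccioppoli's inequality, $v_t$ is bounded in $H^1_{\rm loc}(|\xi|^a)$, and hence relatively compact in $L^2_{\rm loc}(|\xi|^a)$. From now on $U=U(\xi,y_k)$. By \eqref{upper}, every limit of $v_t$ is bounded in modulus by $CU$.

\emph{Step 2: a convergent average.} Let $w$ be $v^+$ or $v^-$, and define $w_t$ in the same way as $v_t$. By Kato's inequality, $\mathfrak m:=\Delta_Gw+C_0$ is a nonnegative measure on $\R^N$. Let $f_t:=(r^2+t^2)^{-k/2}$. Off the slit,
\[
L(Uf_t)=U\Big(f_t''+\frac{k+1}rf_t'\Big)=-k(k+2)\,t^2U\,(r^2+t^2)^{-2-k/2}.
\]
Let $\chi\ge0$ be a smooth cut-off function in $(\xi,y)$, with small support and equal to $1$ near $0$. Testing $\mathfrak m$ with $Uf_t\chi$ and integrating by parts, we find
\begin{equation}\label{mono}
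\int Uf_t\chi\,d\mathfrak m+c\,I(t)=c'\int_{y_k<0}w(0,y)|y_k|^{-\kappa}f_t\chi\,dy+J(t),
\end{equation}
where $c,c'>0$ and
\[
I(t):=\int w_t\,U\,(1+r^2)^{-2-k/2}\chi(t\,\cdot)\,|\xi|^ad\xi\,dy\ge0 .
\]
The term $J(t)$ consists of $C_0\int Uf_t\chi\,dz$ and of the terms with derivatives of $\chi$. It has a finite limit as $t\to0$.

By \eqref{upper}, if $y_k<0$ and $w(0,y)\ne0$, then $|y_k|\le C|y'|^2$ and $w(0,y)\le C|y'|^{2\kappa}$. So the integral on the right of \eqref{mono} is zero if $k=1$, and is at most $C\int_{|y'|<1}|y'|^{2-k}dy'<\infty$ if $k\ge2$. Since $f_t$ increases to $r^{-k}$ as $t\downarrow0$, monotone convergence shows that $\int Ur^{-k}\chi\,d\mathfrak m<\infty$ and that $I(t)$ has a limit.

\emph{Step 3: the limit.} Let $w_0$ be a limit point of $w_t$. The measure associated with $w_t$ is a multiple of $t^{\kappa-k}\mathfrak m(t\,\cdot)$. On a compact set disjoint from the slit, its mass is at most $C\int_{0<r<Ct}Ur^{-k}d\mathfrak m\to0$. Hence $Lw_0=0$ off the slit, and $0\le w_0\le CU$.

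We expand $w_0$ in the eigenfunctions of the spherical part of $L$, with Dirichlet conditions on the slit. The first eigenvalue is simple and corresponds to the positive function $U$. The $j$-th coefficient of $w_0$ solves an Euler equation. It is a combination of a negative power of $r$ and of $r^{\kappa_j}$, where $\kappa_1=\kappa<\kappa_j$ for $j\ge2$. Since $w_0\le Cr^\kappa$ for all $r>0$, the function $w_0$ is a multiple of $U$. The multiple is determined by $\lim I(t)$, by dominated convergence.

Thus $v_t\to\ell U$ in $L^2_{\rm loc}(|\xi|^a)$ and weakly in $H^1_{\rm loc}(|\xi|^a)$, for some $\ell\in\R$. For a test function $\zeta$, the equation gives
\[
\int|\xi|^a|\nabla v_t|^2\zeta=-\int|\xi|^av_t\nabla v_t\cdot\nabla\zeta+o(1)\to-\ell^2\int|\xi|^aU\nabla U\cdot\nabla\zeta=\ell^2\int|\xi|^a|\nabla U|^2\zeta .
\]
So the convergence is strong. The last assertion follows by taking traces on $\{x=0\}$.
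\end{proof}

We can now identify the measure in Theorems \ref{thm:C1} and \ref{thm:split}. The mixed terms $\bmu[u,v]$ are obtained by polarization.

\begin{theorem}\label{thm:had}
Let $D$ be a bounded open set of class $C^1$ and let $v$ be an eigenfunction. Then
\[
\bmu[v]=\Big(\Big(\dn v\Big)^2|\n_G|^2d\sigma+\nu[v]\Big)\n ,
\]
where $\nu[v]$ is a nonnegative measure concentrated on $\Sigma$.
\begin{itemize}
\item[(i)] If $h\ge2$, then $\nu[v]=0$.
\item[(ii)] If $h=1$ and \eqref{ball} holds, then $\nu[v]=c_s\,\ell^2\,\cH^{k-1}|_\Sigma$, with $c_s$ as in \eqref{corrected}.
\item[(iii)] If $h=1$, then $\nu[v]=0$ whenever $D$ is convex, or $s=1$ and $D$ is of class $C^{1,1}$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\mu=\mu[v]$. By Proposition \ref{prop:mu}(iii) and Lemma \ref{lem:nu}, $\bnu=\n\,\nu$ for a scalar measure $\nu$ on $S$ with $\n_x\nu=0$. So $\nu$ is concentrated on $\Sigma$. Since $\sigma(\Sigma)=0$, we have $\nu=\mu|_\Sigma\ge0$.

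Fix $p\in\Sigma$, with coordinates as in Lemma \ref{lem:blow}. Let $r:=|(\xi,y)|$ and $\cB_t:=\{r<t\}$. If $\zeta$ is a Lipschitz function of $(\xi,y)$, then $|\nabla_G\zeta|\le|x|^s\Lip(\zeta)$. Hence $\zeta e_{y_k}\in\cV$, and
\begin{equation}\label{loc}
\int\zeta\;\n\cdot\n(p)\,d\mu=\int\Big((|\nabla_Gv|^2-\lambda v^2)\partial_{y_k}\zeta-2\,\partial_{y_k}v\,\nabla_Gv\cdot\nabla_G\zeta\Big)dz .
\end{equation}

We prove (i). Since $\n\cdot\n(p)\ge1/2$ near $p$, formula \eqref{loc} gives, for small $t$,
\begin{equation}\label{dens}
\mu(\cB_t)\le\frac Ct\int_{\cB_{2t}}(|\nabla_Gv|^2+v^2)\,dz .
\end{equation}
Let $\beta:=k+(h-2)\theta\ge k$. On functions of $r$, $\Delta_G$ acts as $|x|^{2s}(\partial_r^2+(\beta+1)r^{-1}\partial_r)$. Therefore $\Gamma_\delta:=(r^2+\delta)^{-\beta/2}$ satisfies $\Delta_G\Gamma_\delta\le0$. Testing the equation with $v\Gamma_\delta$ and letting $\delta\to0$, we get
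\[
\int|\nabla_Gv|^2r^{-\beta}dz\le\lambda\int v^2r^{-\beta}dz<\infty,
\]
because $v$ is bounded and $|\cB_t|=Ct^{k+h\theta}$. So \eqref{dens} yields $\mu(\cB_t)=o(t^{k-1})$ at every $p\in\Sigma$. As $\cH^{k-1}(\Sigma)<\infty$, the density theorem \cite[Theorem 6.9]{Ma} gives $\nu=0$.

We prove (ii). Let $R:=|(\xi,y_k)|$ and $\zeta:=\zeta_1(R)\zeta_2(y')$, with nonnegative cut-off functions equal to $1$ near $0$. If $k=1$, both $\zeta_2$ and its integral are understood to be $1$. We use $\zeta(\cdot/t)$ in \eqref{loc}. By Lemma \ref{lem:blow},
\[
\lim_{t\to0}t^{1-k}\int\zeta(\cdot/t)\,d\mu=(s+1)^a\ell(p)^2\int|\xi|^a\big(|\nabla U|^2\partial_{y_k}\zeta-2\,\partial_{y_k}U\,\nabla U\cdot\nabla\zeta\big)d\xi\,dy .
\]
Put $y_k=R\cos\alpha$ and $|\xi|=R\sin\alpha$, with $0<\alpha<\pi$. Then
\[
U=R^\kappa\cos^{2\kappa}\tfrac\alpha2,\qquad\partial_{y_k}U=\partial_RU=\frac{\kappa U}R,\qquad|\nabla U|^2=\frac{\kappa^2U^2}{R^2\cos^2\frac\alpha2}.
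\]
Hence the bracket equals $-\zeta_1'\zeta_2|\nabla U|^2$, and the last integral equals
\[
2\kappa^2\int_0^\pi\sin^a\alpha\,\cos^{4\kappa-2}\tfrac\alpha2\,d\alpha\int\zeta_2\,dy'=\frac{2^{1+a}\kappa^2\pi}{\sin\pi\kappa}\int\zeta_2\,dy'.
\]
Since $2(s+1)=1/\kappa$, we have proved that
\begin{equation}\label{density}
\lim_{t\to0}t^{1-k}\int\zeta(\cdot/t)\,d\mu=c_s\,\ell(p)^2\int\zeta_2\,dy'\qquad\forall p\in\Sigma .
\end{equation}
In particular, the upper $(k-1)$-density of $\nu$ is finite at every point, so $\nu$ is absolutely continuous with respect to $\cH^{k-1}|_\Sigma$. We apply Besicovitch's differentiation theorem in the variables $(\xi,y)$. At $\cH^{k-1}$-a.e.\ $p\in\Sigma$, the left hand side of \eqref{density} is the density of $\nu$ at $p$ times $\int\zeta_2\,dy'$. This proves (ii).

We prove (iii). If $D$ is convex, then $v_t=0$ on $\{y_k<0\}$. If $s=1$, then $x^2=2|\xi|$. So, when $D$ is of class $C^{1,1}$, $v_t$ vanishes locally on $\{y_k<-C(|\xi|+t|y'|^2)\}$. In both cases $\ell(p)U$ vanishes on an open set, and so $\ell(p)=0$.
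\end{proof}

The cases in which $\nu$ vanishes cannot be extended to other values of $h$ and $s$. For $h=1$ and $\gamma>1$ consider the connected set
\[
\Omega_\gamma:=\{|z|<2\}\setminus K_\gamma,\qquad K_\gamma:=\{|x|^\gamma+|y|^2\le1\}.
\]
It is of class $C^1$ and satisfies \eqref{ball}. For $\gamma=2$ it is a spherical shell.

\begin{theorem}\label{thm:shell}
Let $h=1$ and $1<\gamma<s+1$. Let $u>0$ be the first eigenfunction on $\Omega_\gamma$, and let $d:=|y|-1$. Then there is $c>0$ such that
\begin{equation}\label{lower}
u\ge c\,d^\kappa\qquad\text{for $d\ge0$ and $|x|+d$ small.}
\end{equation}
Hence $\ell\ge c$ on the sphere $\{x=0,\ |y|=1\}\subset\Sigma$, and $\nu[u]\ne0$.
\end{theorem}

\begin{proof}
Let $U=U(\xi,d)$, and fix $0<\delta<1/\gamma-2\kappa$, which is possible because $\gamma<s+1$. On $K_\gamma$ we have $d\le0$ and $|x|^\gamma\le2|d|$. Therefore, on $K_\gamma$ and as $R\to0$,
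\begin{equation}\label{thin}
|\xi|=o(|d|),\qquad U\le C|x||d|^{-\kappa}=o(|d|^{\kappa+\delta}).
\end{equation}
Let $W(\xi,d)\ge0$ be homogeneous of degree $\kappa+\delta<1$ and smooth away from the origin, with $W=|d|^{\kappa+\delta}$ for $d<-|\xi|$ and $W=0$ for $d\ge0$. Then $LW\le0$ for $d<-|\xi|$. Elsewhere $LW\le CR^{\kappa+\delta-2}\le CUR^{\delta-2}$ for small $R$. By \eqref{LU}, $LU\ge0$ and $L(UR^\delta)\ge\frac\delta2UR^{\delta-2}$ for small $R$. So, for $M$ large and then $R_0$ small,
\[
\underline u:=U+MUR^\delta-W
\]
satisfies $\Delta_G\underline u\ge0$ in $\Omega_\gamma\cap\{R<R_0\}$. By \eqref{thin} we may also assume that $\underline u<0$ on $K_\gamma\cap\{0<R\le R_0\}$.

The set $\{R=R_0,\ \underline u\ge0\}$ is thus a compact subset of $\Omega_\gamma$, and $u\ge c\,\underline u$ on $\{R=R_0\}$ for some $c>0$. By the weak maximum principle, $u\ge c\,\underline u$ in $\Omega_\gamma\cap\{R<R_0\}$. For $d\ge0$ we have $\underline u\ge U\ge d^\kappa$, which gives \eqref{lower}. The last assertion follows from Lemma \ref{lem:blow} and Theorem \ref{thm:had}(ii).
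\end{proof}

Taking $1<\gamma<2$ and $\gamma=2$, respectively, we obtain the two statements below.

\begin{corollary}\label{cor:iff}
The classical formula $\bmu[v]=(\partial v/\partial\n)^2|\n_G|^2\n\,d\sigma$ holds for all eigenfunctions on all bounded $C^1$ sets if and only if $h\ge2$. It holds for all eigenfunctions on all bounded $C^{1,1}$ sets if and only if $h\ge2$ or $s=1$. In the second statement, $C^{1,1}$ may be replaced by real analytic.
\end{corollary}

\section{Analyticity and its limits}\label{sec:an}

For a bounded open set $\Omega$ and $0\le\beta\le s$, let $X^\beta$ be the Banach space of the $\psi\in\Lip(\Omega)^N$ such that
\[
\|\psi\|_\beta:=\|\psi\|_{\Lip}+\big\||x|^{-1}\psi_x\big\|_{L^\infty}+\big\||x|^{-\beta}D_x\psi_y\big\|_{L^\infty}<\infty .
\]
Let $\cA^\beta\subset X^\beta$ be the open set of the bi-Lipschitz maps with $|\phi_x|\ge c|x|$ for some $c>0$. This lower bound is also used in \cite{LLM}, and the maps considered there that satisfy it belong to $\cA^s$. No product structure is required here.

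\begin{theorem}\label{thm:an}
\begin{itemize}
\item[(i)] For every bounded open set $\Omega$, the function $\Lambda_{F,\tau}$ is real analytic on the open subset of $\cA^s$ where the eigenvalues with index in $F$ differ from the others.
\item[(ii)] There is a bounded smooth convex set $\Omega$ such that, for every $0\le\beta<s$, the simple eigenvalue $\lambda_1[\phi]$ is not of class $C^\infty$ in any neighborhood of the identity in $X^\beta$. The same is therefore true in $\Lip(\Omega)^N$.
\end{itemize}
\end{theorem}

\begin{proof}
We prove (i). Let $\phi\in\cA^s$ and $\varrho:=|x|/|\phi_x|$. Writing gradients as rows, we have $\nabla_G(u\circ\phi)=((\nabla_Gu)\circ\phi)B_\phi$, where
\[
B_\phi:=\begin{pmatrix}D_x\phi_x&|x|^sD_y\phi_x\\ \varrho^s|x|^{-s}D_x\phi_y&\varrho^sD_y\phi_y\end{pmatrix},\qquad\det B_\phi=\varrho^{sk}\det D\phi .
\]
So $B_\phi$ and $B_\phi^{-1}$ are bounded, and they are real analytic functions of $\phi$ with values in $L^\infty$. Hence $u\mapsto u\circ\phi$ is an isomorphism from $\Wo(\phi(\Omega))$ onto $\Wo(\Omega)$. The transplanted forms
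\[
\int_\Omega|\nabla_Gu\,B_\phi^{-1}|^2|\det D\phi|\,dz,\qquad\int_\Omega u^2|\det D\phi|\,dz
\]
are analytic in $\phi$. We conclude as in \cite{LLM}, by \cite[Theorem 2.30]{LL}. That theorem states that the elementary symmetric functions of a finite isolated group of nonzero eigenvalues of a compact self-adjoint operator are analytic in the operator and the scalar product. We apply it to the inverse operator, whose eigenvalues are $1/\lambda_j[\phi]$.

We prove (ii). Let $\Omega\subset\{y_k>0\}$ be bounded, smooth and convex, and let it coincide with this half-space near the origin. Let $u>0$ be its normalized first eigenfunction, with eigenvalue $\lambda$. We first check that
\begin{equation}\label{hopf}
c\,y_k\le u\le Cy_k\qquad\text{in $\Omega$, near the origin.}
\end{equation}
For small $\delta$, the maximum principle holds for $\Delta_G+\lambda$ in $\Omega\cap\{|x|<\delta\}$, and $y_k(1-\lambda|x|^2)$ is a positive supersolution there. On $\{|x|=\delta\}$ we have $u\le Cy_k$ by elliptic regularity. This gives the upper bound. For the lower bound, let $\varphi>0$ solve $-\Delta_x\varphi=\lambda'|x|^{2s}\varphi$ in $\{|x|<\delta\}$ with zero boundary values. For a suitable $K>0$, the function
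\[
\varphi(x)\sinh(Ky_k)\prod_{i<k}\cos\frac{\pi y_i}{2\delta}
\]
is annihilated by $\Delta_G$. We compare it with $u$ in the box $\{|x|<\delta,\ |y_i|<\delta,\ 0<y_k<\delta\}$. This proves \eqref{hopf}. Consequently, $|g|$ and $(\partial u/\partial\n)^2|\n_G|^2$ are both comparable to $|x|^{2s}$ on the flat face near the origin.

Take nonnegative cut-off functions $\chi(x)$ and $\zeta(y)$, equal to $1$ near $0$, with $\chi$ supported in $\{|x|<1\}$ and $\zeta$ in $\{|y|<\delta/2\}$. Set $q:=3s+h+1$ and
\[
\psi_\rho:=-\rho^{s+1}\chi(x/\rho)\zeta(y)e_{y_k},\qquad F_\rho(t):=\rho^{-q}\big(\lambda-\lambda_1[\id+t\psi_\rho]\big).
\]
Then $\|\psi_\rho\|_\beta\le C\rho^{s-\beta}$ and $F_\rho(0)=0$. By Theorems \ref{thm:C1} and \ref{thm:had}, $F_\rho'(0)\ge c>0$. We claim that there is $C_1$ such that, for every $M$,
\begin{equation}\label{bounded}
0\le F_\rho\le C_1\quad\text{on }[0,M],\qquad\text{if $\rho$ is small enough.}
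\end{equation}

Indeed, $\Omega':=(\id+t\psi_\rho)(\Omega)$ contains $\Omega$, which gives the lower bound. Let $w$ be the component of $u$ orthogonal to the first eigenfunction of $\Omega'$. Then $\lambda-\lambda_1[\Omega']\le Q_0[w]$. Since $\lambda_2[\Omega']$ is close to $\lambda_2[\Omega]>\lambda$, we also have
\[
c\,Q_0[w]\le Q_0[w]-\lambda\|w\|^2=Q_0[u,w]-\lambda\int uw\,dz .
\]
We estimate the last expression by Proposition \ref{prop:mu}(ii), first for $w\in C_c^\infty(\Omega')$ and then by density. It equals $\int_{\partial\Omega}gw\,d\sigma$. Let $Z:=\{|x|<\rho,\ |y'|<\delta,\ -\rho^{s+1}<y_k<0\}$. For $y_k<0$, the function $w$ vanishes when $|x|\ge\rho$. Integrating in $y_k$ and using the Poincar\'e inequality in $x$, we get
\[
\Big|\int_{\partial\Omega}gw\,d\sigma\Big|\le C\int_Z\big(|x|^{2s}|\partial_{y_k}w|+\rho^{s-1}|w|\big)dz\le C\rho^s|Z|^{1/2}Q_0[w]^{1/2}\le C\rho^{q/2}Q_0[w]^{1/2}.
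\]
Hence $Q_0[w]\le C\rho^q$, and \eqref{bounded} follows.

Suppose now that $\lambda_1$ is of class $C^j$ near $\id$ in $X^\beta$, with $j(s-\beta)>q$. Then $F_\rho^{(j)}\to0$ uniformly on $[0,M]$ as $\rho\to0$. So the Taylor polynomial of $F_\rho$ at $0$ of degree $j-1$ is eventually bounded by $C_1+1$ on $[0,M]$. Markov's inequality for polynomials gives $c\le F_\rho'(0)\le C_j(C_1+1)/M$. This is false for large $M$.
\end{proof}

The next result shows that $C^1$ cannot be replaced by $C^2$ in Theorem \ref{thm:C1}. It also rules out a H\"older exponent for the differential that is independent of $s$.

\begin{theorem}\label{thm:notC2}
Let $h=1$ and $2\le\gamma<s+1$. Then $\lambda_1[\cdot]$ is not twice differentiable at the identity in $\Lip(\Omega_\gamma)^N$, and it is not of class $C^{1,\alpha}$ near the identity for any $\alpha>1/(\gamma-1)$.
\end{theorem}

\begin{proof}
Let $u$ and $d$ be as in Theorem \ref{thm:shell}, with $\|u\|=1$ and eigenvalue $\lambda$. Let $\chi\in C_c^\infty(]1,3[)$ and $\zeta\in C_c^\infty(]1/2,3/2[)$ be nonnegative, with $\chi(2)=1$ and $\zeta=1$ near $1$. For small $\rho$ put
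\[
t:=\rho^\gamma,\qquad\psi_\rho:=Mt\,\chi(x/\rho)\zeta(|y|)\,(0,y),\qquad\text{so that}\quad\|\psi_\rho\|_{\Lip}\le C\rho^{\gamma-1}.
\]
Then $\Omega':=(\id+\psi_\rho)(\Omega_\gamma)\subset\Omega_\gamma\subset(\id-\psi_\rho)(\Omega_\gamma)$. We fix $M$ so large that $\Omega'$ does not meet $E:=\{x=2\rho,\ t\le d\le2t\}$.

Write the normalized first eigenfunction of $\Omega'$ as $c_\rho u+w$, with $w$ orthogonal to $u$ and $c_\rho\to1$. By the spectral gap, $\lambda_1[\Omega']-\lambda=Q_0[w]-\lambda\|w\|^2\ge c\,Q_0[w]$. The trace of $w$ vanishes on $\{x=0,\ d<0\}$, while $|w|\ge ct^\kappa$ on $E$ by \eqref{lower}.

Let $\varrho:=t^\theta$, which exceeds $2\rho$ for small $\rho$. For $(2\rho,y)\in E$, let $y^*$ be the point on the ray through $y$ with $|y^*|=|y|-3t$. We integrate $\nabla w$ along the polygonal path with vertices $(2\rho,y)$, $(x,y)$, $(x,y^*)$, $(0,y^*)$, and average over $x\in\,]\varrho,2\varrho[$. This gives
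\[
c\,t^{1+2\kappa}\le\int_Ew^2dy\le C\varrho\|\partial_xw\|^2+Ct^2\varrho^{-1-2s}\big\||x|^s\nabla_yw\big\|^2\le C\varrho\,Q_0[w].
\]
Since $\varrho=t^{2\kappa}$, we obtain
\[
\lambda_1[\id+\psi_\rho]\ge\lambda+c\rho^\gamma,\qquad\lambda_1[\id-\psi_\rho]\le\lambda .
\]
On the other hand, $|d\lambda_1[\id][\psi_\rho]|\le C\rho^\gamma\mu[u](\{\rho<x<3\rho\})=o(\rho^\gamma)$, because $\mu[u]$ is finite. Either of the two regularity properties in the statement would therefore give $\lambda_1[\id+\psi_\rho]-\lambda_1[\id-\psi_\rho]=o(\rho^\gamma)$, a contradiction.
\end{proof}

\section{Critical shapes and the Rellich-Pohozaev identity}\label{sec:app}

We end with the two applications considered in \cite{LLM}, which now need no assumption on the eigenfunctions.

Let $D$ be a bounded open set of class $C^1$. Let $F$ be the set of indices of an eigenvalue, and let $\{v_l\}_{l\in F}$ be an orthonormal basis of its eigenspace. We call $D$ \emph{critical} under the volume constraint if the differential of $\Lambda_{F,\tau}$ at the identity is a multiple of the differential of the volume on the whole of $\Lip(D)^N$. The latter is $\psi\mapsto\int_{\partial D}\psi\cdot\n\,d\sigma$. So, by Theorem \ref{thm:C1}, criticality means that $\sum_l\mu[v_l]$ is a multiple of $\sigma$. Theorem \ref{thm:had} then gives the following.

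\begin{corollary}
The set $D$ is critical under the volume constraint if and only if $\nu[v_l]=0$ for all $l\in F$ and
\[
\sum_{l\in F}\Big(\dn{v_l}\Big)^2|\n_G|^2=\mathrm{const.}\qquad\text{a.e.\ on }\partial D .
\]
In cases (i) and (iii) of Theorem \ref{thm:had}, the second condition alone is necessary and sufficient.
\end{corollary}

Next, the generator $Z:=(x,(s+1)y)$ of the Grushin dilations is in $\cV$. For a normalized eigenfunction $v$, direct substitution gives $\cE_0[v,v;Z]=-2\lambda$. Proposition \ref{prop:mu} therefore yields the following identity.

\begin{corollary}
On every bounded Lipschitz open set, $2\lambda=\int_{\partial D}Z\cdot d\bmu[v]$. If $D$ is of class $C^1$, then
\[
2\lambda=\int_{\partial D}\Big(\dn v\Big)^2|\n_G|^2\,Z\cdot\n\,d\sigma+\int_\Sigma Z\cdot\n\,d\nu[v],
\]
with $\nu[v]$ as described in Theorem \ref{thm:had}.
\end{corollary}

Consider the first eigenfunction on the shell $\Omega_2$, with $h=1$ and $s>1$. The coefficient $\ell$ vanishes on the outer sphere, by the argument used for convex sets. Hence the last integral equals
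\[
-(s+1)\,c_s\int_{\{x=0,\,|y|=1\}}\ell^2\,d\cH^{k-1}<0 .
\]
The field $Z$ is admissible in the sense of \cite{LLM}. So the regularity assumption made there cannot be dropped, either from the Hadamard formula or from the Rellich-Pohozaev identity, even on a real analytic domain.

\end{document}
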